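# A direct proof of period collapse for restricted Birkhoff polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson, Hopkins and Zaimi proved that the Ehrhart quasi-polynomial of a restricted Birkhoff polytope is a polynomial. They used the RSK correspondence and the polynomiality of stretched Kostka numbers. We give a short proof that uses neither. Building the matrices one cell at a time gives a recurrence that writes the Ehrhart function as a signed sum of Ehrhart polynomials of integral flow polytopes. The only result we quote is Ehrhart's theorem for lattice polytopes.

## 1. Introduction

A *path* in a matrix goes from the upper-left cell to the lower-right cell by unit steps down or to the right. Its *weight* is the sum of its entries. Let $w(X)$ be the largest weight of a path in $X$.

The *restricted Birkhoff polytope* $\mathcal B_n^k$ consists of the nonnegative real $n\times n$ matrices $X$ with all row and column sums equal to $1$ and with $w(X)\le k$. For a polytope $P$ and an integer $t\ge1$, let $L(P;t)$ be the number of integer points of $tP$. The vertices of $\mathcal B_n^k$ are not integral in general. Nevertheless:

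**Theorem 1** (Alexandersson–Hopkins–Zaimi [2]). *For all integers $1\le k\le n$, the function $L(\mathcal B_n^k;t)$ is a polynomial in $t$.*

### Previous proofs

The proof in [2] uses RSK and Schensted's theorem, and glues the two resulting tableaux into one Gelfand–Tsetlin pattern. This identifies $L(\mathcal B_n^k;t)$ with the Kostka number $K_{t\lambda,t\mu}$, where $\lambda=(k^n)$ and $\mu=(1^n,(k-1)^n)$. It then quotes the theorem that stretched Kostka numbers are polynomials [10, 5]. Clarke, Higashitani and Zaffalon [6] factor the bijection of [2] into combinatorial mutations.

The theorem on Kostka numbers now has short proofs, due to Thawinrak [13], Alexandersson and Kantarcı Oğuz [3], and Alexandersson [1]. These start from Steinberg's formula, the Jacobi–Trudi identity and Demazure's formula, respectively. Each obtains a signed sum of vector partition functions at shifted arguments $t\gamma+\delta$, and such terms need only be polynomial for large $t$.

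So the simplest complete proof of Theorem 1 that I know in the literature has five steps:

1. RSK with Schensted's theorem;
2. the gluing;
3. a character formula;
4. eventual polynomiality of shifted partition functions;
5. quasi-polynomiality, to pass from large $t$ to all $t$.

### What is new

We prove the following directly from the definition of $\mathcal B_n^k$.

**Theorem 2.** *For all integers $1\le k\le n$, there are polytopes $P_1,\dots,P_s$, each empty or with integral vertices, and signs $\varepsilon_1,\dots,\varepsilon_s$, such that*
$$L(\mathcal B_n^k;t)=\sum_{h=1}^s\varepsilon_h\,L(P_h;t)\qquad\text{for every } t\ge1 .$$

Ehrhart's theorem [7] states that if a polytope $P$ has integral vertices, then $L(P;t)$ is a polynomial in $t$. So Theorem 2 implies Theorem 1.

The $P_h$ are explicit flow polytopes. The proof consists of a lemma about two adjacent rows (§2), a recurrence (§3), and a reading of that recurrence in terms of flows (§4). It needs no tableaux, symmetric functions or partition-function theory. No shifts appear, so all $t\ge1$ are treated at once.

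### Sources of ideas

The strings of §2 are the crystal strings of Lascoux and Schützenberger [12], and Lemma 3(c) is modelled on Kashiwara's string property [9]. Recurrence (2) is a Demazure operator written on coefficients. The idea that this operator adds a cell to a Ferrers shape is due to Lascoux [11]; see also [4]. Demazure operators were used for signed lattice-point counts in [8] and for eventual polynomiality in [1]. No result from these works is assumed.

The contribution here is to run the recursion directly on matrices of bounded path weight, and to split each step into three unshifted flow conditions.

**Conventions.** From now on, matrices have nonnegative integer entries. The bracket $[E]$ is $1$ if the statement $E$ is true and $0$ otherwise. We write $|u|$ for the sum of the entries of a vector $u$.

## 2. Two adjacent rows

**Lemma 3.** *Fix $1\le i<n$ and $j\ge1$. The $n\times j$ matrices can be partitioned into sequences $X_0,\dots,X_d$ with $d\ge 0$, called strings, that have the following properties.*

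*(a) Each member after $X_0$ arises from the previous one by moving one unit from row $i$ to row $i+1$ within a column. The value of $w$ is constant along the string.*

*(b) If rows $i,i+1$ have sums $(M,M')$ in $X_0$, then they have sums $(M',M)$ in $X_d$.*

*(c) The entry in cell $(i+1,j)$ is zero either in every member or in $X_0$ only.*

An example of a string, with $n=j=2$ and $w=3$, is
$$\begin{pmatrix}1&2\\1&0\end{pmatrix},\quad\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad\begin{pmatrix}0&1\\2&1\end{pmatrix}.$$

*Proof.* Let $u$ and $v$ be rows $i$ and $i+1$ of a matrix. For $1\le c\le j$ put
$$S_c=(u_1+\dots+u_c)+(v_c+\dots+v_j),\qquad M=\max_c S_c .$$
Call column $c$ *optimal* if $S_c=M$. Note that $|u|\le S_j\le M$ and $|v|\le S_1\le M$.

If $|v|<M$, we *lower* the matrix by moving one unit from $u_c$ to $v_c$, where $c$ is the first optimal column. There is a unit to move: if $c=1$ then $u_1=M-|v|>0$, and if $c>1$ then $u_c\ge S_c-S_{c-1}>0$. The move adds $1$ to $S_1,\dots,S_{c-1}$, fixes $S_c$, and subtracts $1$ from $S_{c+1},\dots,S_j$. Hence $M$ is unchanged, $c$ becomes the last optimal column, and now $|u|<M$.

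Symmetrically, if $|u|<M$, we *raise* the matrix by moving one unit from $v_c$ to $u_c$ in the last optimal column. Then $M$ is unchanged, $c$ becomes the first optimal column, and now $|v|<M$.

Thus lowering and raising are mutually inverse, and the maximal sequences of successive lowerings partition the matrices. These are the strings. Each starts with $|u|=M$ and ends with $|v|=M$. Since $|u|+|v|$ is constant, (b) follows.

For (a), let $X$ and $Y$ be consecutive members, in either order. They differ only in two cells $(i,c)$ and $(i+1,c)$, where $c$ is optimal for both matrices. Take a heaviest path in $X$. If it avoids both cells, it has the same weight in $Y$. Otherwise it enters row $i$ in a column $\le c$ and leaves row $i+1$ in a column $\ge c$. Say it steps from row $i$ to row $i+1$ in column $c'$. Reroute it within these two rows so that it steps down in column $c$. This changes its weight in $X$ by $S_c-S_{c'}\ge0$. The new path contains both cells, so it has the same weight in $Y$ as in $X$. In either case $w(Y)\ge w(X)$, and exchanging $X$ and $Y$ gives equality.

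For (c), in $X_0$ we have $v_j=S_j-|u|=S_j-M\le0$, so $v_j=0$. After a lowering in column $c$, no column to the right of $c$ is optimal. So successive lowerings use weakly decreasing columns. Hence either column $j$ is never used, or it is used by the first lowering and $v_j$ is positive from then on. ∎

## 3. Adding one cell at a time

Fix $n$ and $k$, and let $t\ge1$. For $1\le i,j\le n$, let $A_{i,j}$ be the set of $n\times j$ matrices $X$ such that

- every column sum is $t$,
- $w(X)\le kt$, and
- the last column is zero below row $i$.

For $r\in\mathbb Z^n$, let $N_{i,j}(r)$ be the number of matrices in $A_{i,j}$ with row sums $r$. We suppress $t$ from the notation. Put $N_{n,0}(r)=[r=0]$, which counts the matrix with no columns; for that matrix we set $w=0$. By definition,
$$L(\mathcal B_n^k;t)=N_{n,n}(t,\dots,t).$$
Every row lies on a path, so $N_{i,j}$ vanishes outside the box $R=\{0,1,\dots,kt\}^n$.

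**Lemma 4.** *For $1\le j\le n$ and $r\in R$,*
$$N_{1,j}(r)=N_{n,j-1}(r_1-t,r_2,\dots,r_n).\tag{1}$$
*For $1\le i<n$, displaying only coordinates $i$ and $i+1$ of $r$ and keeping the others fixed,*
$$N_{i+1,j}(p,q)=\sum_{a+b=p+q}\bigl([a\ge p]+[a\ge q]-1\bigr)\,N_{i,j}(a,b).\tag{2}$$

*Proof.* Let $X$ have row sums $r$ and last column $(t,0,\dots,0)^{\mathsf T}$, and let $Y$ be $X$ without that column. The only path through cell $(1,j)$ has weight $r_1$, so $w(X)=\max(r_1,w(Y))$. Since $r_1\le kt$, this proves (1).

By Lemma 3(a), $A_{i+1,j}$ is a union of strings. Its subset $A_{i,j}$ consists of the matrices whose $(i+1,j)$ entry is zero. We check that each string contributes equally to the two sides of (2).

Take $M,M'$ as in Lemma 3(b). The string contributes nothing unless $M+M'=p+q$ and its other row sums are the fixed ones, so assume this. Along the string, the sum $a$ of row $i$ runs from $M$ down to $M'$, while the sum $b$ of row $i+1$ runs from $M'$ up to $M$. So the contribution to the left side is $[M'\le p\le M]$.

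On the right side we have $[a\ge q]=[b\le p]$. By Lemma 3(c) there are two cases. If only $X_0$ lies in $A_{i,j}$, the contribution is
$$[M\ge p]+[M'\le p]-1=[M'\le p\le M],$$
because $M'\le M$. If the whole string lies in $A_{i,j}$, then, since $a$ and $b$ run over the same interval, the contribution is
$$\sum_{a=M'}^{M}\bigl([a\ge p]+[a\le p]-1\bigr)=\sum_{a=M'}^{M}[a=p]=[M'\le p\le M].\qquad∎$$

## 4. Proof of Theorem 2

A *network* $\Gamma$ is a finite directed multigraph with an integer *supply* at each node, together with $n$ numbered *outlets*. An outlet is an edge that leaves a node and has no head.

A *$t$-flow* assigns a real number in $[0,kt]$ to every edge, outlets included, so that at each node outflow minus inflow equals $t$ times the supply. Let $F_\Gamma(r)$ be the number of integer $t$-flows whose outlets carry $r_1,\dots,r_n$. Like $N_{i,j}$, this function vanishes outside $R$.

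**Claim.** *Each $N_{i,j}$ is a finite sum $\sum_\Gamma\pm F_\Gamma$, where the networks and signs do not depend on $t$ or $r$.*

We use induction, column by column and down each column. It is enough to consider $r\in R$. To start, $N_{n,0}=F_\Gamma$ for the network made of $n$ nodes of supply $0$, each with one outlet and no other edge. By Lemma 4 and linearity, it remains to apply the right sides of (1) and (2) to a single function $F_\Gamma$.

For (1), lead outlet $1$ of $\Gamma$ into a new node of supply $1$, and let a new outlet $1$ leave that node. The new network has count $F_\Gamma(r_1-t,r_2,\dots,r_n)$, as required.

For (2), extend $\Gamma$ in the three ways shown below. The edges marked $a,b$ are the old outlets $i,i+1$. The edges marked $p,q$ are the new outlets $i,i+1$. The new nodes have supply $0$.

$$
\Gamma_1:\ \begin{array}{ccc}\xrightarrow{\ a\ }&\bullet&\xrightarrow{\ p\ }\\&\downarrow&\\\xrightarrow{\ b\ }&\bullet&\xrightarrow{\ q\ }\end{array}
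\qquad\quad
\Gamma_2:\ \begin{array}{ccc}\xrightarrow{\ a\ }&\bullet&\xrightarrow{\ q\ }\\&\downarrow&\\\xrightarrow{\ b\ }&\bullet&\xrightarrow{\ p\ }\end{array}
\qquad\quad
\Gamma_3:\ \begin{array}{ccc}{\scriptstyle a}\searrow&&\nearrow{\scriptstyle p}\\&\bullet&\\{\scriptstyle b}\nearrow&&\searrow{\scriptstyle q}\end{array}
$$

In all three, conservation requires $a+b=p+q$. In $\Gamma_1$ the vertical edge must carry $a-p$. This is automatically at most $kt$, so the only further condition is $a\ge p$. Likewise, the only further condition in $\Gamma_2$ is $a\ge q$. In $\Gamma_3$ there is none. Therefore
$$\bigl(F_{\Gamma_1}+F_{\Gamma_2}-F_{\Gamma_3}\bigr)(p,q)=\sum_{a+b=p+q}\bigl([a\ge p]+[a\ge q]-1\bigr)F_\Gamma(a,b),$$
which proves the claim.

Now let $P_\Gamma$ be the polytope of $1$-flows on $\Gamma$ in which every outlet carries $1$. Then $F_\Gamma(t,\dots,t)=L(P_\Gamma;t)$, so the claim gives
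$$L(\mathcal B_n^k;t)=\sum_\Gamma\pm L(P_\Gamma;t)\qquad\text{for every }t\ge1.$$

Finally, the vertices of $P_\Gamma$ are integral, by the usual argument for the Birkhoff polytope. Suppose a point of $P_\Gamma$ has non-integer values on some edges. None of these edges is an outlet, and by conservation no node meets exactly one of them. So they contain a cycle, if we ignore directions. Their values lie strictly between $0$ and $k$, so we can push a small amount of flow around the cycle in either direction and stay in $P_\Gamma$. The point is then the midpoint of two other points of $P_\Gamma$, so it is not a vertex.

This proves Theorem 2, and with it Theorem 1. ∎

## 5. Other margins

The same proof gives the extension to transportation polytopes in [2, §4], where the row sums $\alpha_i$ and column sums $\beta_j$ are arbitrary nonnegative integers. In the definition of $A_{i,j}$, require column $c$ to have sum $t\beta_c$. In (1), subtract $t\beta_j$ in place of $t$, and give the corresponding node supply $\beta_j$. In $P_\Gamma$, let outlet $i$ carry $\alpha_i$. Nothing else changes.

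## References

1. P. Alexandersson, *Polynomiality of stretched Schubert structure constants and stable key expansions*, arXiv:2607.18746 (2026).
2. P. Alexandersson, S. Hopkins and G. Zaimi, *Restricted Birkhoff polytopes and Ehrhart period collapse*, Discrete Comput. Geom. 73 (2025), 62–78; arXiv:2206.02276.
3. P. Alexandersson and E. Kantarcı Oğuz, *Cylindric Schur functions*, arXiv:2311.07382 (2023).
4. O. Azenhas, T. Gobet and C. Lecouvey, *Non symmetric Cauchy kernel, crystals and last passage percolation*, arXiv:2212.06587 (2022).
5. S. Billey, V. Guillemin and E. Rassart, *A vector partition function for the multiplicities of $\mathfrak{sl}_k\mathbb C$*, J. Algebra 278 (2004), 251–293.
6. O. Clarke, A. Higashitani and F. Zaffalon, *Restricted chain-order polytopes via combinatorial mutations*, arXiv:2211.07995 (2022).
7. E. Ehrhart, *Sur les polyèdres rationnels homothétiques à $n$ dimensions*, C. R. Acad. Sci. Paris 254 (1962), 616–618.
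8. M. Grossberg and Y. Karshon, *Bott towers, complete integrability, and the extended character of representations*, Duke Math. J. 76 (1994), 23–58.
9. M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993), 839–858.
10. A. N. Kirillov and N. Yu. Reshetikhin, *The Bethe ansatz and the combinatorics of Young tableaux*, J. Soviet Math. 41 (1988), 925–955.
11. A. Lascoux, *Double crystal graphs*, in: Studies in Memory of Issai Schur, Progr. Math. 210, Birkhäuser, 2003, 95–114.
12. A. Lascoux and M.-P. Schützenberger, *Le monoïde plaxique*, in: Noncommutative Structures in Algebra and Geometric Combinatorics, Quad. Ricerca Sci. 109, CNR, Rome, 1981, 129–156.
13. W. Thawinrak, *A short proof for the polynomiality of the stretched Littlewood–Richardson coefficients*, arXiv:2211.06810 (2022).
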